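\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,parskip,fullpage}
\bibpunct{(}{)}{;}{a}{,}{,}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\init}{\mathrm{init}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the sparse oracle inequalities\\ for the Thresholded Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a linear model $Y=X\beta+\epsilon$ with more variables than observations,
the Thresholded Lasso keeps the large coordinates of a Lasso solution and
refits them by least squares. Let $s_0$ be the effective sparsity of $\beta$.
Zhou (2010) proved that, under a restricted eigenvalue (RE) condition of order
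$s_0$, this procedure selects fewer than $2s_0$ variables and has squared
$\ell_2$ loss within a logarithmic factor of the ideal risk. We give a short,
self-contained proof with the same hypotheses and the same explicit bound on
the constant. The difficulty is that the Lasso error may lie outside the cone
on which the RE condition applies. Instead of cutting the error into sparse
blocks, we add to it a multiple of a sign vector, which moves it into the
cone. Since the columns of $X$ are normalized, the signs can be chosen so that
this costs little.
\end{abstract}

\section{Introduction}

In high dimensional regression one often wants an estimator that is accurate
and also uses few variables, even when many of the true coefficients are too
small to be detected. We study this problem in the linear model
\begin{equation}
Y=X\beta+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n),
\end{equation}
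where $X$ is a fixed $n\times p$ matrix, $p\ge2$, each of whose columns has
$\ell_2$ norm $\sqrt n$. Let $S$ be the support of $\beta\ne0$ and let
$s=|S|$. For a set $J$ of indices, $X_J$ consists of the columns of $X$ in
$J$, and $v_J$ is the vector $v$ with its coordinates outside $J$ set to zero.
The {\bf Thresholded Lasso} with penalty $\lambda_n$ and threshold $t_0$ has
three steps.
\begin{enumerate}
\item Let $\beta_{\init}$ be any minimizer over $b\in\R^p$ of the Lasso
criterion $\frac1{2n}\norm{Y-Xb}_2^2+\lambda_n\norm b_1$ \citep{Tib96}.
\item Select the model $I=\{j:|\beta_{j,\init}|\ge t_0\}$.
\item Let $\hat\beta$ equal $(X_I^TX_I)^{-1}X_I^TY$ on $I$ and zero elsewhere.
\end{enumerate}
Our goal is a simpler proof of the main theorem of \citet{Zhou10}, which
bounds $|I|$ and $\norm{\hat\beta-\beta}_2$ with no lower bound on the nonzero
coefficients. We state it in Section~\ref{sec:main}, after the definitions.

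\subsection{Incoherence conditions}

Put $A=X/\sqrt n$, a matrix with unit columns. Let $\Lambda_{\min}(m)$ and
$\Lambda_{\max}(m)$ be the minimum and maximum of $\norm{Av}_2^2$ over unit
vectors that are $m$-sparse, that is, have at most $m$ nonzero entries. By
convention $\Lambda_{\min}(0)=1$ and $\Lambda_{\max}(0)=0$. Following
\citet{CT05}, let $\theta_{m,m'}$ be the least nonnegative number such that
$|\ip{Au,Av}|\le\theta_{m,m'}\norm u_2\norm v_2$ for all $m$-sparse $u$ and
$m'$-sparse $v$ with disjoint supports.

\begin{assumption}[$RE(m,k_0,X)$; \citealp{BRT09}]
There is a finite constant $K$ such that
\begin{equation}\label{eq:RE}
\norm{v_J}_2\le K\norm{Av}_2
\quad\text{whenever}\quad |J|\le m\ \text{ and }\
\norm{v_{J^c}}_1\le k_0\norm{v_J}_1 .
\end{equation}
The least such constant is denoted by $K(m,k_0)$.
\end{assumption}
We call the last inequality in \eqref{eq:RE} the \emph{cone condition}.

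\subsection{Oracle inequalities}

The benchmark for the squared loss is the ideal risk
$\sum_i\min(\beta_i^2,\sigma^2/n)$. As in \citet{CT07}, let
$\lambda=\sqrt{2\log p/n}$ and define the effective sparsity $s_0$ as the least
integer with
\[
\sum_{i=1}^p\min(\beta_i^2,\lambda^2\sigma^2)\le s_0\lambda^2\sigma^2 .
\]
Then $1\le s_0\le s$. Since $s_0$ is minimal and $2\log p\ge1$,
\begin{equation}\label{eq:s0}
s_0\lambda^2\sigma^2\le
2\log p\,\Big(\sigma^2/n+\sum_{i=1}^p\min(\beta_i^2,\sigma^2/n)\Big).
\end{equation}
Let $T_0\subseteq S$ index the $s_0$ largest $|\beta_j|$, with ties broken
arbitrarily. At most $s_0$ indices have $|\beta_j|\ge\lambda\sigma$, so they
all lie in $T_0$, and therefore
\begin{equation}\label{eq:tail}
\norm{\beta_{T_0^c}}_2^2=\sum_{j\notin T_0}\min(\beta_j^2,\lambda^2\sigma^2)
\le s_0\lambda^2\sigma^2 .
\end{equation}
Finally, write $z=X^T\epsilon/n$, and for $a\ge0$ let $\T_a$ be the event
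$\norm z_\infty\le\sqrt{1+a}\,\lambda\sigma$. The Gaussian tail bound and a
union bound give $\mathbb P(\T_a)\ge1-(\sqrt{\pi\log p}\,p^a)^{-1}$. This is
the only property of the noise that we use.

\subsection{Sparse oracle inequalities for the Thresholded Lasso}
\label{sec:main}

Write $K=K(s_0,6)$ and $\Lambda=\Lambda_{\max}(s-s_0)$. For $d_0>0$, the
constants of \citet[(5.2)--(5.3)]{Zhou10} are
\begin{gather}
D_1=\frac{2\Lambda}{d_0}+\frac{9K^2d_0}{2},\qquad
D_0=\max\big\{D,\ \sqrt2K(2\sqrt\Lambda+3d_0K)\big\},\label{eq:D}\\
\text{where}\quad
D=(\sqrt2+1)\sqrt{\frac{\Lambda}{\Lambda_{\min}(2s_0)}}
+\frac{\theta_{s_0,2s_0}\Lambda}{\Lambda_{\min}(2s_0)}.\nonumber
\end{gather}

\begin{theorem}[\citealp{Zhou10}, Theorem 1.3]\label{thm:main}
Assume $RE(s_0,6,X)$ and $\Lambda_{\min}(2s)>0$. Let $a\ge0$,
$d_0\ge2\sqrt{1+a}$ and $C_4\ge D_1$. On $\T_a$, the Thresholded Lasso with
$\lambda_n=d_0\lambda\sigma$ and $t_0=C_4\lambda\sigma$ satisfies
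\begin{gather}
|I|\le s_0(1+D_1/C_4),\qquad |I|<2s_0,\qquad |I\cup S|\le s+s_0,
\label{eq:size}\\
\norm{\hat\beta-\beta}_2^2\le
2D_3^2\log p\,\Big(\sigma^2/n+\sum_{i=1}^p\min(\beta_i^2,\sigma^2/n)\Big).
\label{eq:loss}
\end{gather}
Here $D_3$ is bounded in terms of $a$, $K$, $D_0$, $D_1$,
$\Lambda_{\min}(|I|)$, $\theta_{s,2s_0}$ and $C_4$, and it satisfies
\begin{equation}\label{eq:D3}
D_3^2\le\big((D_0+C_4)^2+1\big)
\left(1+\frac{(\Lambda_{\max}(2s)-\Lambda_{\min}(2s))^2}
{2\Lambda_{\min}^2(|I|)}\right)+\frac{4(1+a)}{\Lambda_{\min}^2(|I|)} .
\end{equation}
\end{theorem}

The bound \eqref{eq:D3} is Zhou's (5.4), to which the original statement
refers for $D_3$. Our proof gives a little more, for example $|I|\le3s_0/2$.

We have corrected two misprints in the original statement. First, it omits the
absolute value in the definition of $I$. Second, it gives two values of $D_1$:
the one in \eqref{eq:D}, which its proof uses, and $\Lambda+9K^2/2$.
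Appendix~\ref{app:D1} shows that our proof also covers the second value when
$d_0<2+\sqrt2$, and that the statement with that value is false for large
$d_0$.

The work in Theorem~\ref{thm:main} lies in bounding the error
$h=\beta_{\init}-\beta_{T_0}$. Because of the small coefficients
$\beta_{T_0^c}$, this vector may violate the cone condition, and then
\eqref{eq:RE} does not apply to it. Zhou's proof handles this by sorting
$h_{T_0^c}$ into blocks of size $s_0$ and adjoining the first block to $T_0$.
It projects the remaining blocks onto the span of the columns in the enlarged
set, and sums the projections using $\theta_{s_0,2s_0}$ and
$\Lambda_{\min}(2s_0)$. We replace all of this by one application of
\eqref{eq:RE} to a translate of $h$ (Lemma~\ref{lem:RE}). Everything else that
we need about the Lasso is read off from a single quadratic inequality.

\subsection{Previous work}

The block decomposition comes from \citet[Lemma 3.1]{CT07}, who proved oracle
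inequalities for the Dantzig selector. \citet{Zhou09} analyzed thresholding
and refitting for that estimator, and \citet{Zhou10} carried the analysis over
to the Lasso. The later treatment in \citet{Zhou23} assumes $RE(s_0,4,X)$ and
revises the constants. Its bound on $h_{T_0}$ still involves
$\Lambda_{\min}(2s_0)$ and either $\theta_{s_0,2s_0}$ or $\Lambda_{\max}(s_0)$.
\citet{GBZ11} obtain related bounds for a different oracle, using restricted
eigenvalues of order $2s_0$, and \citet{BC13} study least squares after general
selection procedures. Our thresholding and refitting steps are those of
\citet{Zhou10} in condensed form.

The idea of moving the Lasso error into a cone by adding a multiple of a sign
vector appears in \citet[Proposition 1]{Bel25}, which is the closest precedent
for our argument. There it is used for an exactly sparse target and a small
penalty. The sign vector is that of the target, and a bound on its image under
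$X$ is a hypothesis. We instead choose the signs by averaging, so that no such
hypothesis is needed, and orient them so that the translation cannot decrease
the norm being estimated. Inequalities similar in shape to Lemma~\ref{lem:RE}
are also known through Maurey's empirical method; see \citet{Oli13} and
\citet{LM17}.

Two further devices are standard. We start from the first order condition for
the Lasso, as in \citet{KLT11}. We then distinguish cases according to whether
the error lies in a cone with twice the usual constant, as in \citet{BCCH12}.

\subsection{Organization of the paper}

Section~\ref{sec:RE} extends the RE inequality to all vectors.
Section~\ref{sec:oracle} states the resulting bounds for the Lasso and proves
Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} concludes. The Lasso
bounds are proved in Appendix~\ref{app:lasso}, and \eqref{eq:D3} is checked in
Appendix~\ref{app:D3}. Appendix~\ref{app:remarks} contains two remarks on
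constants, which the proof does not use.

\section{The RE condition outside the cone}\label{sec:RE}

When the columns are normalized, the cone condition in \eqref{eq:RE} can be
dropped at the price of an additive term.

\begin{lemma}\label{lem:RE}
Assume $RE(m,k_0,X)$ with $m\ge1$ and $k_0>0$. For every $v\in\R^p$ and every
$J$ with $|J|=m$,
\[
\norm{v_J}_2\le K(m,k_0)
\left(\norm{Av}_2+\frac{\norm{v_{J^c}}_1}{k_0\sqrt m}\right).
\]
\end{lemma}

\begin{proof}
Consider the vectors $\xi$ with entries $\pm1$ on $J$ and $0$ elsewhere. Since
$A$ has unit columns, the average of $\norm{A\xi}_2^2$ over them is $m$. Fix
one with $\norm{A\xi}_2\le\sqrt m$. Replacing $\xi$ by $-\xi$ if necessary, we
may assume $\ip{v,\xi}\ge0$. Put $w=v+t\xi$ with
$t=\norm{v_{J^c}}_1/(k_0m)$. Then $w$ satisfies the cone condition:
\[
k_0\norm{w_J}_1\ge k_0\ip{w,\xi}\ge k_0tm=\norm{w_{J^c}}_1 .
\]
Also $\norm{v_J}_2\le\norm{w_J}_2$, because $\ip{v,\xi}\ge0$. Now apply
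\eqref{eq:RE} to $w$ and use $\norm{Aw}_2\le\norm{Av}_2+t\sqrt m$.
\end{proof}

\section{Sparse oracle inequalities under the RE condition}\label{sec:oracle}

We need two facts about the Lasso. An $\ell_1$ bound outside $T_0$ limits the
number of selected variables, and an $\ell_2$ bound on $T_0$ limits what is
lost by thresholding.

\begin{theorem}[Oracle bounds for the Lasso]\label{thm:lasso}
Assume $RE(s_0,6,X)$, and let $\lambda_n=d_0\lambda\sigma$ with
$d_0\ge2\sqrt{1+a}$. On $\T_a$, the vector $h=\beta_{\init}-\beta_{T_0}$
satisfies
\[
\norm{h_{T_0^c}}_1\le\tfrac12D_1\lambda\sigma s_0
\qquad\text{and}\qquad
\norm{h_{T_0}}_2\le H\lambda\sigma\sqrt{s_0},
\]
where $H=K\big(\sqrt\Lambda+\max\{3d_0K/2,\ \Lambda/(6d_0)\}\big)$.
\end{theorem}

The proof is in Appendix~\ref{app:lasso}. We now deduce the main theorem, with
an explicit $D_3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Selected variables.} Each $j\in I\setminus T_0$ has
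$|h_j|=|\beta_{j,\init}|\ge t_0$. Hence
\[
|I\setminus T_0|\le\frac{\norm{h_{T_0^c}}_1}{t_0}
\le\frac{D_1s_0}{2C_4}\le\frac{s_0}2 .
\]
Since $|T_0|=s_0$ and $T_0\subseteq S$, this proves \eqref{eq:size}.

\emph{Dropped variables.} Each $j\in T_0\setminus I$ has
$|\beta_j|\le t_0+|h_j|$. Together with \eqref{eq:tail}, this gives
\begin{equation}\label{eq:drop}
\norm{\beta_{I^c}}_2^2
\le\big(t_0\sqrt{s_0}+\norm{h_{T_0}}_2\big)^2+\norm{\beta_{T_0^c}}_2^2
\le\big((H+C_4)^2+1\big)s_0\lambda^2\sigma^2 .
\end{equation}

\emph{Refitting.} Let $G=A_I^TA_I$ and
$\mu=\Lambda_{\min}(|I|)\ge\Lambda_{\min}(2s)>0$. On the coordinates in $I$, if
there are any, $\hat\beta-\beta$ equals
\[
G^{-1}A_I^TA\beta_{I^c}+G^{-1}(z_j)_{j\in I}.
\]
The operator norms of $G^{-1}$ and $G^{-1}A_I^T$ are at most $1/\mu$ and
$1/\sqrt\mu$. So the second term has norm at most
$\sqrt{(1+a)|I|}\,\lambda\sigma/\mu$. For the first term, put
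$\theta=\theta_{|I|,|S\setminus I|}$. By definition,
$\norm{A_I^TA\beta_{I^c}}_2\le\theta\norm{\beta_{I^c}}_2$ and
$\norm{A\beta_{I^c}}_2\le\sqrt{\Lambda_{\max}(s)}\norm{\beta_{I^c}}_2$. So the
first term has norm at most $\gamma\norm{\beta_{I^c}}_2$, where
$\gamma=\min\{\theta/\mu,\sqrt{\Lambda_{\max}(s)/\mu}\}$. Adding the
coordinates outside $I$, and using \eqref{eq:drop} and $|I|\le3s_0/2$, we get
\[
\norm{\hat\beta-\beta}_2^2
\le(1+2\gamma^2)\norm{\beta_{I^c}}_2^2
+\frac{2(1+a)|I|\lambda^2\sigma^2}{\mu^2}
\le D_3^2s_0\lambda^2\sigma^2,
\]
where
\begin{equation}\label{eq:ourD3}
D_3^2=\big((H+C_4)^2+1\big)(1+2\gamma^2)+3(1+a)/\mu^2 .
\end{equation}
By \eqref{eq:s0}, this proves \eqref{eq:loss}. Since $H\le D_0+KD_1/12$ and
$\gamma\le\theta_{s,2s_0}/\mu$, the constant $D_3$ is bounded in terms of the
quantities listed in the theorem. Appendix~\ref{app:D3} checks that it also
satisfies \eqref{eq:D3}.
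\end{proof}

\section{Conclusion}\label{sec:conclusion}

For a design with normalized columns, the RE condition by itself controls
vectors outside the cone, so the sparse oracle inequalities require no sparse
approximation of the Lasso error.

The proof also shows which hypotheses can be relaxed. The assumption
$\Lambda_{\min}(2s)>0$ served only to ensure $\mu>0$, and it can be dropped:
applying \eqref{eq:RE} to the $s_0$ largest coordinates of a $2s_0$-sparse
vector gives the well known bound $\Lambda_{\min}(2s_0)\ge1/(2K^2)$. The cone
constant $6$ can be replaced by any $k_0>3$, including the value $4$ of
\citet{Zhou23}. Case 2 of Appendix~\ref{app:lasso} then starts from
$(1-3/k_0)\lambda_nL\le2x(\rho-x)$, and only the constants change.

\appendix

\section{Proof of Theorem~\ref{thm:lasso}}\label{app:lasso}

Put $x=\norm{Ah}_2$, $L=\norm{h_{T_0^c}}_1$ and
$\rho=\lambda\sigma\sqrt{\Lambda s_0}$. Since $\beta_{T_0^c}$ is
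$(s-s_0)$-sparse, \eqref{eq:tail} gives $\norm{A\beta_{T_0^c}}_2\le\rho$. The
first order condition for the Lasso is
\[
\lambda_ng=X^T(Y-X\beta_{\init})/n=A^TA(\beta_{T_0^c}-h)+z,
\]
where $g$ is a subgradient of $\norm\cdot_1$ at $\beta_{\init}$. Take the inner
product with $h$. On the left,
$\ip{g,h}\ge\norm{\beta_{\init}}_1-\norm{\beta_{T_0}}_1\ge L-\norm{h_{T_0}}_1$.
On $\T_a$ we have $\norm z_\infty\le\lambda_n/2$, so the right side is at most
$\rho x-x^2+\frac12\lambda_n(\norm{h_{T_0}}_1+L)$. Rearranging,
\begin{equation}\label{eq:basic}
\lambda_nL\le2x(\rho-x)+3\lambda_n\norm{h_{T_0}}_1 .
\end{equation}

\emph{Case 1: $L\le6\norm{h_{T_0}}_1$.} By \eqref{eq:RE},
$\norm{h_{T_0}}_2\le Kx$, and so $\norm{h_{T_0}}_1\le K\sqrt{s_0}\,x$. Thus
\eqref{eq:basic} gives $\lambda_nL\le2x(M-x)$ with
$M=\rho+\frac32K\lambda_n\sqrt{s_0}$. Hence $x\le M$, and
\[
\lambda_nL\le M^2/2\le\rho^2+\tfrac94K^2\lambda_n^2s_0,
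\qquad \norm{h_{T_0}}_2\le KM .
\]

\emph{Case 2: $L>6\norm{h_{T_0}}_1$.} Now \eqref{eq:basic} gives
$\lambda_nL\le4x(\rho-x)$. Hence $x\le\rho$, and, using Lemma~\ref{lem:RE} for
the second bound,
\[
\lambda_nL\le\rho^2,\qquad
\norm{h_{T_0}}_2\le K\Big(\rho+\frac{\rho^2}{6\lambda_n\sqrt{s_0}}\Big).
\]
In both cases, substituting the values of $\rho$ and $\lambda_n$ gives the
stated bounds. \qed

\section{Proof of the bound \eqref{eq:D3}}\label{app:D3}

Let $U=\Lambda_{\max}(2s)$, $\Delta=U-\Lambda_{\min}(2s)$ and
$q=\max\{1,\sqrt\Lambda/20\}$. Since $d_0\ge2$,
\[
H\le K\big(\sqrt\Lambda+\tfrac32d_0K\big)\big(1+\sqrt\Lambda/12\big)
\le\frac{D_0}{2\sqrt2}\cdot\frac{8q}3\le qD_0 .
\]
By \eqref{eq:ourD3}, it is therefore enough to show that
$q^2(1+2\gamma^2)\le1+\Delta^2/(2\mu^2)$.

Suppose first that $q=1$. If $u,v$ are unit vectors with disjoint supports of
total size at most $2s$, then
$4|\ip{Au,Av}|=\big|\norm{A(u+v)}_2^2-\norm{A(u-v)}_2^2\big|\le2\Delta$, as in
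\citet{CT05}. Since $|I\cup S|\le2s$, this gives $\theta\le\Delta/2$, and so
$2\gamma^2\le\Delta^2/(2\mu^2)$.

If $q>1$, then $U\ge\Lambda>400$. The columns of $A$ are unit vectors, so
$\mu\le1$ and $\Delta\ge U-1$. Using $\gamma^2\le U/\mu$, we obtain
$q^2(1+2\gamma^2)\le3U^2/(400\mu^2)\le\Delta^2/(2\mu^2)$. \qed

\section{Remarks on the constants}\label{app:remarks}

\subsection{The second printed value of $D_1$}\label{app:D1}

Let $D_1^*=\Lambda+9K^2/2$. In Case 1 of Appendix~\ref{app:lasso}, the bound
$\lambda_nL\le M^2/2$ and the Cauchy--Schwarz inequality give
\[
\frac L{\lambda\sigma s_0}\le\frac{(\sqrt\Lambda+3d_0K/2)^2}{2d_0}
\le\frac{2+d_0^2}{4d_0}\,D_1^* .
\]
In Case 2 the left side is at most $\Lambda/2$. So
$L<D_1^*\lambda\sigma s_0$ when $2\le d_0<2+\sqrt2$. In this range our proof
gives Theorem~\ref{thm:main} with $D_1^*$ in place of $D_1$. The term $3(1+a)$
in \eqref{eq:ourD3} becomes $4(1+a)$, which \eqref{eq:D3} allows.

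For large $d_0$ the statement with $D_1^*$ is false. Take $n=p=3$, and let $A$
have columns $(1,0,0)^T$, $(0,1,0)^T$ and $(2,2,1)^T/3$. This matrix is
invertible, so the hypotheses on the design hold, and
$A^TA(3,3,-3)^T=(1,1,1)^T$. Let $\beta=6\lambda_n(1,1,0)^T$. Then $s=s_0=2$,
and $D_1^*$ does not depend on $d_0$. Fix $a$ and $C_4=3D_1^*$. The vector
\[
b=3\lambda_n(1,1,1)^T+(A^TA)^{-1}z
\]
satisfies $A^TA(\beta-b)+z=\lambda_n(1,1,1)^T$. For large $d_0$, all its entries
exceed $t_0$ on $\T_a$. It is then the Lasso solution, and
$|I|=3>8/3=s_0(1+D_1^*/C_4)$. Taking the direct sum of $A$ with an identity
matrix gives the same example for any $n=p\ge3$.

\subsection{The intermediate formula for $D_3$}

On the way to \eqref{eq:D3}, the proof in \citet{Zhou10} passes through the
expression $((D_0+C_4)^2+1)(1+2\theta^2/\mu^2)+4(1+a)/\mu^2$. Our
\eqref{eq:ourD3} is at most this when $\Lambda\le400$, since then $H\le D_0$.
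For completeness we show that $H$ can always be replaced by $\min\{H,D_0\}$,
which recovers this expression for every $\Lambda$.

In Case 1, $KM\le D_0\lambda\sigma\sqrt{s_0}$ already. In Case 2, let
$J=T_0\cup\{j:|h_j|>L/s_0\}$, so that $|J|\le2s_0$. The vector $h_{J^c}$ lies
in the polytope of vectors $w$ supported on $J^c$ with
$\norm w_\infty\le L/s_0$ and $\norm w_1\le L$. The vertices of this polytope
have entries in $\{0,\pm L/s_0\}$, and so they are $s_0$-sparse
\citep[compare][]{CZ14}. By convexity,
\[
\norm{Ah_J}_2^2=\ip{Ah_J,Ah}-\ip{Ah_J,Ah_{J^c}}
\le x\norm{Ah_J}_2+\theta_{s_0,2s_0}\norm{h_J}_2\,L/\sqrt{s_0}.
\]
Now $\norm{h_J}_2\le\norm{Ah_J}_2/\sqrt{\Lambda_{\min}(2s_0)}$, $x\le\rho$ and
$L\le\rho^2/\lambda_n$. Hence
$\norm{h_{T_0}}_2\le\norm{h_J}_2\le D\lambda\sigma\sqrt{s_0}$, and $D\le D_0$.

\end{document}
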